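\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\qed}{\hfill\rule{2mm}{3mm}\medskip}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Yang's conjecture for exterior forms of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest norm of the exterior product of a unit $k$-form and
a unit $l$-form does not increase when $k$ passes from an even number to the
next odd one, provided $l$ and the codegree of the product are large.
This determines the best asymptotic constant in the bound of Bell \cite{Bell}
on eigenvalues of fermionic reduced density matrices of odd order.
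It also gives the exact value predicted by Yang's pairing states, for every
fixed order, when the other two degrees are large and even, and for order three
when they are large and of any parity.
\end{abstract}

\section{Introduction}\label{sec:intro}

\mn
{\em Norms of exterior products}

Write $\Lambda^k$ for the $k$th exterior power of $\CC^d$; its elements are
{\em $k$-forms}. We use the inner product, antilinear in the first variable,
for which the products $e_S=e_{i_1}\wedge\cdots\wedge e_{i_k}$
($S=\{i_1<\cdots<i_k\}\subseteq[d]$) are orthonormal.
For nonnegative integers $k,l,m$, take $d=k+l+m$ and set
\[
W(k,l,m)=\max\{\|\phi\wedge\eta\|^2:\ \phi\in\Lambda^k,\ \eta\in\Lambda^l,\
\|\phi\|=\|\eta\|=1\}.
\]
This is also the maximum of $\|\phi\wedge\eta\wedge\psi\|^2$ over unit forms of
degrees $k,l,m$, so $W$ is symmetric. It is nondecreasing in each argument,
since any one of the forms can be multiplied by a new basis vector.

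Large products come from {\em pairing}. Suppose $(k,l,m)=(2a,2b,2c)$ and
$n=a+b+c$, and let $\omega_j$ be the sum of all products of $j$ of the
$n$ forms $e_{2i-1}\wedge e_{2i}$. Then $\|\omega_j\|^2=\binom nj$ and
$\|\omega_a\wedge\omega_b\wedge\omega_c\|=n!/(a!\,b!\,c!)$. After normalizing,
this triple has the value $Y(a,b,c)$, where
\[
Y(a,x,y)=\prod_{j=1}^a\frac{(j+x)(j+y)}{j\,(j+x+y)} .
\]
By monotonicity, for all $k,l,m$,
\begin{equation}\label{lower}
W(k,l,m)\ge Y(\fl{k/2},\fl{l/2},\fl{m/2}).
\end{equation}

\begin{conj}\label{Yang}
Equality always holds in (\ref{lower}).
\end{conj}
For even degrees this is a conjecture of Yang \cite{Y63} (see \cite{Luo}).
The values for the other parities are those tabulated by Carlen, Lieb and
Reuvers \cite[Table 1]{CLR}; see also \cite{Reu,Vis}.
For odd $k$ the conjecture says that the last degree of $\phi$ gains nothing.
We prove this when the other two degrees are large.

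\begin{thm}\label{main}
For each odd $k$ there is an $n_0$ such that, for all $l,m\ge n_0$,
\[
W(k,l,m)=W(k-1,l,m).
\]
Moreover, in every maximizing pair $\phi$ has the form $e\wedge\zeta$ with
$e\in\CC^d$.
\end{thm}
The proof is in Section \ref{sec:proof}. The step from an odd degree up to an even
one is easier (Lemma \ref{step}), and alternating the two steps gives the following.

\begin{cor}\label{corW}
For each $k$ there is an $n_0$ such that, for $l,m\ge n_0$ and $a=\fl{k/2}$,
\begin{equation}\label{both}
Y(a,\fl{l/2},\fl{m/2})\le W(k,l,m)\le Y(a,l/2,m/2).
\end{equation}
In particular Conjecture \ref{Yang} holds if $l,m\ge n_0$ are even.
For $k=3$ it holds for all $l,m\ge n_0$.
\end{cor}
We do not prove Conjecture \ref{Yang} in full. Our $n_0$ is not explicit, and
if $k\ge4$ and $l$ or $m$ is odd, then (\ref{both}) determines $W$ only up to a factor
$1+O(1/\min\{l,m\})$.

\mn
{\em Reduced density matrices}

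The question comes from Yang's work on superconductivity \cite{Y62}.
For a form $\phi$, let $\phi^+$ be the operator $\theta\mapsto\phi\wedge\theta$,
and $\phi^-$ its adjoint. A state of $N$ fermions is a unit vector
$\Psi\in\Lambda^N$. Its {\em reduced density matrix of order $k$} is the operator
$\Gamma_k$ on $\Lambda^k$ with
\[
\ip{\phi}{\Gamma_k\phi}=\|\phi^-\Psi\|^2 ;
\]
it has trace $\binom Nk$. Thus the largest eigenvalue that $\Gamma_k$ can have
is $W(k,N-k,d-N)$ (cf.\ \cite[Theorem 2.7]{CLR}). Let $L_k(N)$ be the supremum
of this quantity over $d$.

The Pauli principle is the statement $L_1(N)=1$, and Yang's theorem on pairs is
$L_2(N)=\fl{N/2}$ (\cite{Y62}; see \cite[Section 3]{CLR}).
Yang conjectured in \cite{Y62} that $L_k(N)=O(N^{\fl{k/2}})$, and this was
proved by Yang \cite{Y63} for even $k$ and Bell \cite{Bell} for odd $k$.
The constants so obtained are not optimal (see \cite{Vis}). As explained in \cite{CLR},
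the proofs for $k=2$ depend on a canonical form for $2$-forms that has no known
counterpart for $k\ge3$. Luo \cite{Luo} treats some special cases of
Conjecture \ref{Yang} with all degrees even. The Hilbert--Schmidt bounds of
Christiansen \cite{Chr} and Visconti \cite{Vis} give $O(N^{k/2})$,
which for odd $k$ is not the true order of $L_k(N)$.
We know of no earlier determination of the constant for any odd $k\ge3$.

\begin{cor}\label{corL}
Let $k=2a+1$ be fixed.

\noindent
{\rm (a)} $L_k(N)=(1+O(1/N))\,N^a/(2^aa!)$.

\noindent
{\rm (b)} $L_k(N)=\binom{(N-1)/2}{a}$ for all large odd $N$.

\noindent
{\rm (c)} $L_3(N)=\fl{(N-1)/2}$ for all large $N$.
\end{cor}
In Yang's normalization, where the trace is $N!/(N-k)!$, part (a) says that the best
asymptotic constant is $1\cdot3\cdot5\cdots k$.

\mn
{\em Antipodal pairs}

Each coefficient of $\phi\wedge\eta$ is a signed sum of products
$\phi(X)\eta(J\setminus X)$, that is, a sum over antipodal pairs in the Boolean
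algebra $2^J$. Kahn and Neiman \cite{KN} studied such sums, without signs, for
probability measures. They obtained ultra-log-concavity by conditioning on
coordinates, collecting the resulting antipodal sums into a quadratic form in
the Johnson scheme, and appealing to positive semidefiniteness.
Section \ref{sec:anti} uses such positivity for signed sums to recover the bound of Yang and Bell.
A version of Wick's formula isolates the leading term of $\|\phi\wedge\eta\|^2$, and
conditioning on a coordinate compares neighboring values of $W$.

For odd $k$, the isolation of the leading term is essentially Bell's
anticommutator argument, which is also used in \cite{Chr,Vis}. Applied
directly, it loses a factor $k$. We recover this factor by showing that a
reduced density matrix of even order has at most one nearly maximal eigenvalue
(Lemma \ref{several}). Conditioning then turns the resulting asymptotic statement
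into an exact one.

\section{Antipodal pairs and conditioning}\label{sec:anti}

We begin with the Johnson scheme (see \cite{Del}).
Let $1\le k\le l$ and $N=k+l$. For $0\le s\le k$, let $A_s$ be the $0$--$1$
matrix, indexed by the $k$-subsets of $[N]$, with $A_s(X,X')=1$ exactly when
$|X\setminus X'|=s$. Its row sums are $v_s=\binom ks\binom ls$. The function
$X\mapsto{\bf 1}_{\{1\in X\}}-k/N$ is an eigenvector of every $A_s$, with
eigenvalue
\begin{equation}\label{eig}
v_s\Bigl(1-\frac{sN}{kl}\Bigr).
\end{equation}

For $S\subseteq[d]$ put $\phi_S=e_S^-\phi$, and abbreviate $\phi_{\{i\}}$ to $\phi_i$.
For $\phi\in\Lambda^k$,
\begin{equation}\label{slices}
\sum_{|S|=k-s}\|\phi_S\|^2=\binom ks\|\phi\|^2 .
\end{equation}
Given $\phi,\phi'\in\Lambda^k$ and $\eta,\eta'\in\Lambda^l$, set
\[
B_s=\sum_{|S|=k-s}\ip{(\phi'_S)^-\eta}{(\phi_S)^-\eta'} .
\]
The identity in the next lemma is a version of Wick's formula.

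\begin{lemma}\label{expand}
We have
\begin{equation}\label{wick}
\ip{\phi\wedge\eta}{\phi'\wedge\eta'}=\sum_{s=0}^k(-1)^sB_s .
\end{equation}
If $\phi'=\phi$ and $\eta'=\eta$, then $B_s\ge0$, the matrix
$\sum_s(-1)^s(B_s/v_s)A_s$ is positive semidefinite, and
\begin{equation}\label{delsarte}
\frac{k^2}{N}\,\|\phi\wedge\eta\|^2\le\sum_{s=0}^{k-1}(-1)^s(k-s)B_s .
\end{equation}
\end{lemma}

\mn {\em Proof.}
Regard a $k$-form as the alternating function
$\phi(x)=\ip{e_{x_1}\wedge\cdots\wedge e_{x_k}}{\phi}$ of words $x\in[d]^k$.
For a word $x\in[d]^N$ and a $k$-set $X\subseteq[N]$ with complement $\bar X$,
consider the antipodal product
\[
f_x(X)={\rm sgn}(X)\,\phi(x_X)\,\eta(x_{\bar X}).
\]
Here $x_X$ is the subword of $x$ indexed by $X$, and ${\rm sgn}(X)$ is the sign of
the permutation that lists $X$ and then $\bar X$, each in increasing order.
Then $(\phi\wedge\eta)(x)=\sum_Xf_x(X)$. Define $f'_x$ in the same way from
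$\phi',\eta'$, and let
\[
G(X,X')=\frac1{k!\,l!}\sum_{x\in[d]^N}\overline{f_x(X)}\,f'_x(X').
\]
A permutation of $[N]$, applied to both the word and the sets, multiplies $f$ and $f'$ by the
same sign. Hence $G=\sum_sg_sA_s$ for some numbers $g_s$, and
\[
\ip{\phi\wedge\eta}{\phi'\wedge\eta'}=\binom Nk^{-1}\sum_{X,X'}G(X,X')=\sum_sv_sg_s .
\]
To compute $g_s$, cut $x$ into consecutive blocks $u,y,z,w$ of lengths
$k-s,s,s,l-s$. Let $X$ index $(u,y)$ and let $X'$ index $(u,z)$. Since
${\rm sgn}(X')=(-1)^{s^2}=(-1)^s$,
\[
v_sg_s=\frac{(-1)^s}{(k-s)!\,s!^2\,(l-s)!}\sum_{u,y,z,w}
\overline{\phi(u,y)\,\eta(z,w)}\;\phi'(u,z)\,\eta'(y,w).
\]
Now $\phi_S(y)=\phi(S,y)$, and
$(\zeta^-\eta)(w)=\frac1{s!}\sum_z\overline{\zeta(z)}\eta(z,w)$ for
$\zeta\in\Lambda^s$. So the last display equals $(-1)^sB_s$, which proves (\ref{wick}).

If $\phi'=\phi$ and $\eta'=\eta$, then $B_s$ is a sum of squared norms and $G$ is a Gram
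matrix. By (\ref{eig}), $\sum_s(-1)^sB_s(1-sN/(kl))\ge0$. Together with (\ref{wick}) this says that
$\sum_s(-1)^ssB_s\le(kl/N)\|\phi\wedge\eta\|^2$. Subtracting this from $k$ times (\ref{wick})
gives (\ref{delsarte}), since $k-kl/N=k^2/N$. \qed

From Lemma \ref{expand} we recover the bound of Yang and Bell, together with the two
estimates that we will need. The implied constants depend only on $k$ or $a$, and
not on $d$.

\begin{lemma}\label{leading}
{\rm (a)} $W(k,l,m)=O(l^{\fl{k/2}})$ as $l\to\infty$.

\noindent
{\rm (b)} For unit $\zeta,\zeta'\in\Lambda^{2a}$, the commutator
$\zeta^-\zeta'^+-\zeta'^+\zeta^-$ has norm $O(n^{a-1})$ on $\Lambda^n$.

\noindent
{\rm (c)} For $\chi\in\Lambda^{2a+1}$ and unit $\theta\in\Lambda^n$,
\[
\|\chi^+\theta\|^2+\|\chi^-\theta\|^2
=\sum_{i=1}^d\|(\chi_i)^-\theta\|^2+O(n^{a-1})\,\|\chi\|^2 .
\]
Here $a\ge1$ and $n\ge2a+1$.
\end{lemma}

\mn {\em Proof.}
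Suppose (a) is known for the degree $s$. Then (\ref{slices}) and the
Cauchy--Schwarz inequality give, for unit forms,
\begin{equation}\label{Bs}
|B_s|=O(l^{\fl{s/2}}).
\end{equation}
We prove (a) by induction on $k$, the case $k=0$ being trivial. For odd $k$, discard the
nonpositive term $-B_k$ from (\ref{wick}) and apply (\ref{Bs}) to the others.
For even $k$, the right side of (\ref{delsarte}) is $O(l^{k/2-1})$ by (\ref{Bs}).
This proves (a), and so (\ref{Bs}) holds for all $s$.

For (b), apply (\ref{wick}) to $\zeta,\zeta'$ and unit $\eta,\eta'\in\Lambda^n$.
The left side is $\ip{\eta}{\zeta^-\zeta'^+\eta'}$, the term with $s=2a$ is
$\ip{\eta}{\zeta'^+\zeta^-\eta'}$, and the other terms are $O(n^{a-1})$.
For (c), apply (\ref{wick}) with $\phi=\phi'=\chi$ and $\eta=\eta'=\theta$. Here
$B_{2a+1}=\|\chi^-\theta\|^2$ and $B_{2a}=\sum_i\|(\chi_i)^-\theta\|^2$, and
the other terms are $O(n^{a-1})\|\chi\|^2$. \qed

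\mn {\em Remark.} The positivity statements of Lemma \ref{expand} cannot by
themselves give the right constant. For $k=3$ and $l\ge6$ they are satisfied by
$(B_0,\ldots,B_3)=(1,0,v_2/(2l-5),0)$, since the eigenvalues of $A_2$ are
$v_2$, $(l-1)(l-6)/2$, $5-2l$ and $3$. These numbers would make (\ref{wick})
asymptotic to $3l/4$, whereas the true maximum is asymptotic to $l/2$.

\medskip
We turn to conditioning. For a coordinate $i$, every form splits orthogonally as
\[
\theta=e_i\wedge\theta_i+\theta^0,
\]
where neither $\theta_i$ nor $\theta^0$ involves $e_i$.
Let $(\phi,\eta)$ be a maximizing pair for $\lambda=W(k,l,m)$, and let
$\Psi=\lambda^{-1/2}\phi\wedge\eta$, a unit vector. The linear functional
$\chi\mapsto\ip{\Psi}{\chi\wedge\eta}$ has norm $\sqrt\lambda$, which it attains at
$\phi$. The same applies with the roles of $\phi$ and $\eta$ exchanged. Therefore
\begin{equation}\label{stat}
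\ip{\Psi}{\chi\wedge\eta}=\sqrt\lambda\,\ip{\phi}{\chi},\qquad
\ip{\Psi}{\phi\wedge\chi'}=\sqrt\lambda\,\ip{\eta}{\chi'}
\end{equation}
for all $\chi\in\Lambda^k$ and $\chi'\in\Lambda^l$. Set
\[
p_i=\|\phi_i\|^2,\qquad q_i=\|\eta_i\|^2,\qquad r_i=1-\|\Psi_i\|^2 .
\]
By (\ref{slices}), these sum over $i$ to $k$, $l$ and $m$ respectively.

\begin{lemma}\label{step}
Let $k\ge1$. For a maximizing pair, $p_i+q_i+r_i=1$ for every $i$. Moreover,
\begin{equation}\label{stepineq}
W(k,l,m)\le\Bigl(1+\frac{lm}{k(k+l+m)}\Bigr)W(k-1,l,m).
\end{equation}
\end{lemma}

\mn {\em Proof.}
We have $\sqrt\lambda\,\Psi_i=\phi_i\wedge\eta^0+(-1)^k\phi^0\wedge\eta_i$.
Taking $\chi=e_i\wedge\phi_i$ and $\chi'=e_i\wedge\eta_i$ in (\ref{stat}) gives
\[
\ip{\Psi_i}{\phi_i\wedge\eta^0}=\sqrt\lambda\,p_i,\qquad
(-1)^k\ip{\Psi_i}{\phi^0\wedge\eta_i}=\sqrt\lambda\,q_i .
\]
Adding these, we find $\|\Psi_i\|^2=p_i+q_i$, which is the first assertion.

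Write $W(k-1,l,m)=\rho\lambda$, so that $0<\rho\le1$. We may assume $\rho<1$.
The forms $\phi_i,\eta^0,\Psi_i$ live in dimension $d-1$, so the first identity above yields
\[
\lambda p_i^2\le\rho\lambda\,p_i(1-q_i)(p_i+q_i)=\rho\lambda\,p_i(p_i+q_ir_i).
\]
With $t=\rho/(1-\rho)$, it follows that $p_i\le tq_ir_i$. Since $p_i=1-q_i-r_i$,
this is equivalent to
\[
(1+tq_i)(1+tr_i)\ge1+t .
\]
Take logarithms and average over $i$. By concavity, $(1+tl/d)(1+tm/d)\ge1+t$, which
simplifies to $tlm\ge kd$. Hence $1/\rho=1+1/t\le1+lm/(kd)$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The case $k=1$ is trivial, so fix $k=2a+1$ with $a\ge1$.
By the symmetry of $W$, and of the triples $(\phi,\eta,\psi)$ that attain it, we may assume
$l\le m$. It is enough to consider an arbitrary sequence of pairs $(l,m)$ with
$l\le m$ and $l\to\infty$, and an arbitrary maximizing pair $(\phi,\eta)$ for each, and to show
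that the conclusions hold eventually. All asymptotic notation refers to this sequence.
Throughout, $d=k+l+m$ and
\[
w=W(2a,l,m).
\]
Call a degree $n$ {\em near $l$} if $n-l$ stays bounded.

Since $l\le m$, (\ref{lower}) gives $w\ge2^{-a}\binom{a+\fl{l/2}}{a}$.
So for $n$ near $l$, the errors $O(n^{a-1})$ in Lemma \ref{leading} are $o(w)$.
Next, by (\ref{stepineq}) and symmetry, raising the second or third argument of
$W(2a,\cdot,\cdot)$ to $n$ from $n-1$ multiplies it by at most $1+2a/n$.
With monotonicity, this shows that for unit $\zeta\in\Lambda^{2a}$ and $n$ near $l$,
\begin{equation}\label{single}
\|\zeta^\pm\theta\|^2\le(1+o(1))\,w\,\|\theta\|^2\qquad(\theta\in\Lambda^n).
\end{equation}

The main point is that (\ref{single}) remains true for any bounded number of
orthonormal forms taken together. (For $a=1$ and two forms, a more precise statement
is conjectured in \cite[Conjecture 5.9]{Reu}.)

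\begin{lemma}\label{several}
Fix $h\ge1$, and let $n$ be near $l$. Uniformly over orthonormal
$\zeta_1,\ldots,\zeta_h\in\Lambda^{2a}$ and unit $\theta\in\Lambda^n$,
\[
\sum_{j=1}^h\|\zeta_j^-\theta\|^2\le(1+o(1))\,w .
\]
\end{lemma}

\mn {\em Proof.}
Let $\beta$ be the largest eigenvalue of $P=\sum_j\zeta_j^+\zeta_j^-$ on $\Lambda^n$.
We may take $\theta$ to be a corresponding unit eigenvector.
Fix a positive integer $t$. In each term of $P^t$, move all the operators $\zeta_j^-$ to
the right of all the operators $\zeta_j^+$. Each interchange leaves behind a product of one
commutator and $2t-2$ operators $\zeta_j^\pm$, all acting in degrees near $l$.
By Lemma \ref{leading}(b) and (\ref{single}), such a product has norm $o(w^t)$, and
there are boundedly many of them. The $\zeta_j^-$ commute with one another,
because the forms have even degree. Hence
\begin{equation}\label{power}
\beta^t=\ip{\theta}{P^t\theta}
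=\sum_{j_1,\ldots,j_t}\|\zeta_{j_1}^-\cdots\zeta_{j_t}^-\theta\|^2+o(w^t).
\end{equation}

Let $z$ be uniform on the unit sphere of $\CC^h$. The monomials $z^\alpha$ with $|\alpha|=t$ are
orthogonal, and ${\bf E}|z^\alpha|^2=\alpha!\,(h-1)!/(h+t-1)!$.
Expanding by the multinomial theorem, and again using commutativity, we get
\[
\sum_{j_1,\ldots,j_t}\|\zeta_{j_1}^-\cdots\zeta_{j_t}^-\theta\|^2
=\binom{h+t-1}{t}\,{\bf E}\,\Bigl\|\Bigl(\sum_jz_j\zeta_j^-\Bigr)^t\theta\Bigr\|^2 .
\]
But $\sum_jz_j\zeta_j^-=\zeta^-$ for the unit form $\zeta=\sum_j\bar z_j\zeta_j$.
So by (\ref{single}) the expectation is at most $(1+o(1))w^t$.
Now (\ref{power}) gives
\[
\limsup\,\beta/w\le\binom{h+t-1}{t}^{1/t},
\]
and the right side tends to $1$ as $t\to\infty$. \qed

\mn {\em Proof of Theorem \ref{main}.}
Let $\lambda=W(k,l,m)$, so that $\lambda\ge w$, and let $\Psi$ and $p_i,q_i,r_i$ be as in
Section \ref{sec:anti}. After a unitary change of basis in $\CC^d$, we may assume that the
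matrix $(\ip{\phi_i}{\phi_j})$ is diagonal and that $1\ge p_1\ge p_2\ge\cdots$.
We first show that $p_1\to1$, and then that eventually $p_1=1$.

For $p_i>0$, let $\gamma_i=\|(\phi_i)^-\eta\|^2/p_i$. By Lemma \ref{leading}(c),
\[
\lambda=\|\phi^+\eta\|^2\le\sum_ip_i\gamma_i+o(w).
\]
Fix $h$. The forms $\phi_i/\sqrt{p_i}$ are orthonormal, so by Lemma \ref{several} the $h$
largest of the $\gamma_i$ have sum at most $(1+o(1))w$. In particular, each of the remaining ones is at most
$(1+o(1))w/h$. Since $\sum_ip_i=k$,
\[
w\le\lambda\le(p_1+k/h+o(1))\,w .
\]
As $h$ is arbitrary,
\[
\delta:=1-p_1=o(1)\qquad\mbox{and}\qquad\lambda=(1+o(1))\,w .
\]

Now condition on the first coordinate. Write $\phi=e_1\wedge\phi_1+\chi$, so that
$\chi=\phi^0$ and $\|\chi\|^2=\delta$, and put $\zeta=\phi_1/\sqrt{p_1}$.
For $i\ge2$, the form $\phi_i-\chi_i$ is divisible by $e_1$, and so is orthogonal to $\zeta$.
By our choice of basis, $\phi_i$ is also orthogonal to $\zeta$. Since $\chi_1=0$, we conclude that
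\begin{equation}\label{orth}
\ip{\zeta}{\chi_i}=0\quad\mbox{for all }i .
\end{equation}

We claim that
\begin{equation}\label{condensed}
\|\zeta^-\theta\|^2\ge(1-o(1))\,w\qquad\mbox{for }\theta=\eta\mbox{ and for }\theta=\Psi .
\end{equation}
By the definition of $\lambda$, both $\|\chi^+\eta\|$ and $\|\chi^-\Psi\|$ are at most
$\sqrt{\delta\lambda}$. By (\ref{stat}), $\phi^-\Psi=\sqrt\lambda\,\eta$.
The operators $e_1^\pm$ are contractions and $\phi_1$ has even degree, so
\[
\sqrt\lambda=\|\phi^+\eta\|\le\|\zeta^+\eta\|+\sqrt{\delta\lambda},\qquad
\sqrt\lambda=\|\phi^-\Psi\|\le\|\zeta^-\Psi\|+\sqrt{\delta\lambda}.
\]
The second inequality gives (\ref{condensed}) for $\Psi$. The first gives it for $\eta$,
because $\|\zeta^+\eta\|^2=\|\zeta^-\eta\|^2+o(w)$ by Lemma \ref{leading}(b).

Let $\theta$ be either $\eta$ or $\Psi$. By (\ref{condensed}) and Lemma \ref{several} with $h=2$,
we have $\|\xi^-\theta\|^2=o(w)\|\xi\|^2$ uniformly over $\xi\in\Lambda^{2a}$
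orthogonal to $\zeta$. By (\ref{orth}) this applies to each $\chi_i$, and
$\sum_i\|\chi_i\|^2=k\delta$. Lemma \ref{leading}(c) therefore gives
\begin{equation}\label{small}
\|\chi^+\eta\|^2=o(w)\,\delta\qquad\mbox{and}\qquad\|\chi^-\Psi\|^2=o(w)\,\delta .
\end{equation}

Finally, (\ref{stat}) and the splitting at the first coordinate give
\begin{equation}\label{last}
\sqrt\lambda\,\delta=\ip{\Psi}{\chi\wedge\eta}
=\ip{\Psi^0}{\chi^+\eta^0}-\ip{\chi^-\Psi_1}{\eta_1}.
\end{equation}
Since $\chi$ does not involve $e_1$, we have $\|\chi^+\eta^0\|\le\|\chi^+\eta\|$ and
$\|\chi^-\Psi_1\|\le\|\chi^-\Psi\|$. Also, by Lemma \ref{step},
\[
\|\Psi^0\|^2+\|\eta_1\|^2=r_1+q_1=\delta .
\]
So (\ref{small}) bounds each term on the right of (\ref{last}) by
$\sqrt\delta\cdot o(\sqrt w)\sqrt\delta$. That is,
\[
\sqrt\lambda\,\delta\le o(\sqrt w)\,\delta .
\]
Since $\lambda\ge w$, this forces $\delta=0$ from some point on.
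Then $\phi=e_1\wedge\zeta$, and
$\lambda=\|\zeta\wedge\eta^0\|^2\le W(k-1,l,m)$, because $\zeta$ and $\eta^0$
live in dimension $d-1$. \qed

\section{Consequences for Yang's conjecture}\label{sec:cor}

\mn {\em Proof of Corollary \ref{corW}.}
The lower bound in (\ref{both}) is (\ref{lower}). For the upper bound, take $l$ and $m$ large enough that
Theorem \ref{main} applies to all odd degrees up to $k$. For $1\le j\le a$,
Lemma \ref{step} and Theorem \ref{main} give
\[
\frac{W(2j,l,m)}{W(2j-2,l,m)}\le1+\frac{lm}{2j(2j+l+m)}
=\frac{(j+l/2)(j+m/2)}{j\,(j+l/2+m/2)} .
\]
Since $W(0,l,m)=1$, multiplying these inequalities gives $W(2a,l,m)\le Y(a,l/2,m/2)$.
If $k$ is odd, one more application of Theorem \ref{main} gives the same bound for $W(k,l,m)$.

For $k=3$ we have $W(3,l,m)=W(2,l,m)$, so it remains to check
Conjecture \ref{Yang} in degree two. This goes back to Yang's use of the canonical form;
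we include the argument in order to cover all parities.
Since $W(1,l,m)=1$, Lemma \ref{step} gives $W(2,l,m)\le Y(1,l/2,m/2)$ for all $l$ and $m$,
which settles the case in which both are even.
In general, by Youla's theorem \cite{You}, a unit $2$-form can be written as
$\omega=\sum_jc_je_{2j-1}\wedge e_{2j}$ in a suitable orthonormal basis.
Classify the sets $S\subseteq[d]$ by the set $Z$ of their unpaired elements. These are
the elements whose partner is not in $S$, together with $d$ if $d$ is odd and $d\in S$.
The operator $\omega^+$ preserves the resulting orthogonal decomposition.
On the summand indexed by $Z$, it acts as multiplication by a $2$-form of norm at most $1$,
on forms supported on the pairs disjoint from $Z$. This action is either zero or has
squared norm at most $W(2,l',m')$ for some even $l'\le l$ and even $m'\le m$. By monotonicity,
\[
W(2,l,m)\le W(2,2\fl{l/2},2\fl{m/2})=Y(1,\fl{l/2},\fl{m/2}).
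\]
\qed

\mn {\em Proof of Corollary \ref{corL}.}
By monotonicity, $L_k(N)=\lim_{m\to\infty}W(k,N-k,m)$.
Also $Y(a,x,y)\to\binom{a+x}{a}$ as $y\to\infty$. So for large $N$, (\ref{both}) gives
\[
\binom{a+\fl{(N-k)/2}}{a}\le L_k(N)\le\binom{a+(N-k)/2}{a}.
\]
This implies (a). It also implies (b), since for odd $N$ both sides equal $\binom{(N-1)/2}{a}$.
For $k=3$, Corollary \ref{corW} says that the lower bound is exact for all large $N$,
which is (c). \qed

\end{document}
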